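# Exact relations between vibrational dynamics and local order in simple glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a harmonic glass inherits the dynamical structure factor of a crystal with the same local order. Suppose that the crystalline environments of range $n$ occur in the glass with abundance $\phi_n$. Then every peak of the crystal's powder spectrum, acoustic or optic, reappears with at least the fraction $\phi_n$ of its weight, up to an error exponentially small in $n$. This holds at every wavenumber, for arbitrarily small $\phi_n$, and whatever the rest of the structure. We also bound the distance between the two spectra, with optimal dependence on the range of order. For any pair potential, the spectral width is expressed exactly through bond-orientational invariants. Among shells of at most twelve neighbors at distance $a$, joined to the center by central springs, the regular icosahedron uniquely minimizes the contribution to this width for $Qa\le\sqrt8$.

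## I. Introduction

A glass has no Brillouin zone, yet its dynamical structure factor $S(Q,\omega)$ often displays the branches of a crystal. How much structural similarity is needed for this, and how much of the crystalline spectrum is then guaranteed to survive?

Simdyankin, Dzugutov, Taraskin and Elliott [1] simulated a monatomic glass with icosahedral order (the IC glass). They found optic-like modes and a second pseudo-zone boundary, both mirroring the Frank-Kasper $\sigma$ phase. They suggested that such features may be generic for glasses with complex crystalline counterparts. Later support came from an analysis of eigenvectors [2] and from x-ray comparisons of glasses with polycrystals [3]. For electrons, an amorphous solid has been modeled as an average over small periodic cells, on the assumption that different regions are mutually incoherent [4]. These works rest on particular materials or on approximations.

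It has long been known that spectral moments are local quantities [5]. Agreement of $n$ moments fixes a distribution to accuracy $1/n$ [6], and lattice structures with the same local patches have nearby spectra as sets [7]. These results compare structures that agree everywhere, or nearly so. In a glass only some atoms have crystal-like surroundings. Moreover, $S(Q,\omega)$ is a coherent quantity, so the other atoms might cancel their signal.

Here we show that such cancellation does not occur. Theorem 1 proves the inheritance of spectral peaks for an arbitrary glass and crystal, in terms of the abundance of shared environments. Theorem 2 bounds the distance between the complete spectra. Theorems 3 and 4 evaluate the role of the first shell exactly and identify what is special about the icosahedron.

Section II defines the model. Section III contains the results and their proofs. Section IV discusses their consequences and limitations, and Sec. V concludes.

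## II. Model

Atoms of unit mass vibrate harmonically about positions $\mathbf r_i$ in three dimensions. The dynamical matrix $D$ has $3\times3$ blocks and satisfies $0\le D\le\Lambda$. Two atoms are neighbors if $D_{ij}\ne0$.

The *$n$-environment* of atom $i$ consists of the atoms within $n$ neighbor steps of it, their positions relative to $i$, and the restriction of $D$ to them. We assume that it contains at most $\nu n^3$ atoms for $n\ge1$. This is true for finite-range forces and a minimum interatomic distance. The constants $\Lambda$ and $\nu$ are common to the glass (gl) and the crystal (cr).

The structures are infinite and homogeneous: averages $\langle\cdot\rangle$ over the $N$ atoms of a large cube converge, and surface terms are negligible. Periodically repeated simulation cells and stationary random structures are included.

Let $\psi_j=\hat{\mathbf Q}e^{i\mathbf Q\cdot\mathbf r_j}$ be a longitudinal plane wave, and let an overbar denote the average over directions $\hat{\mathbf Q}$. In terms of the eigenmodes $e_m$ and their frequencies $\omega_m$, the spectrum is

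$$
\mu_Q(d\lambda)=\lim_{N\to\infty}\frac1N\sum_m\overline{|e_m^\dagger\psi|^2}\;\delta(\lambda-\omega_m^2)\,d\lambda . \tag{1}
$$

This is a probability distribution of $\lambda=\omega^2$ on $[0,\Lambda]$. Apart from the Debye-Waller factor, the classical one-phonon structure factor at $\omega>0$ is $S(Q,\omega)\,d\omega\propto TQ^2\omega^{-2}\mu_Q(d\lambda)$. For a crystal, Eq. (1) is the powder average, as in Ref. [1].

Two environments *match with tolerance* $(\eta,\xi)$ if their atoms can be paired, center with center, so that after a rotation or reflection:

- the relative positions differ by at most $\xi$;
- the restricted matrices differ by at most $\eta$ in operator norm.

Matching is *exact* if $\eta=\xi=0$.

The $n$-environments of the crystal form finitely many classes $\alpha$ under exact matching, with atomic fractions $\rho^{\rm cr}_\alpha$. Assign each glass atom to at most one class that it matches, and let $\rho^{\rm gl}_\alpha$ be the resulting fractions. The *abundance* of crystalline order at range $n$ is

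$$
\phi_n=\min_\alpha\,\rho^{\rm gl}_\alpha/\rho^{\rm cr}_\alpha\le1 . \tag{2}
$$

The matched environments may overlap and may have any orientations. Nothing is assumed about the remaining atoms.

We give an atom assigned to class $\alpha$ the weight $\theta_i=\phi_n\rho^{\rm cr}_\alpha/\rho^{\rm gl}_\alpha\le1$, and all other atoms the weight zero. The weighted glass atoms then contain each class in its crystalline proportion, and $\langle\theta_i\rangle=\phi_n$.

## III. Results

For a real polynomial $p$ of degree at most $n$, define

$$
\mathbf u_i[p]=e^{-i\mathbf Q\cdot\mathbf r_i}\,(p(D)\psi)_i,\qquad
J_i[p]=\overline{\hat{\mathbf Q}\cdot\mathbf u_i[p]},\qquad
E_i[p]=\overline{|\mathbf u_i[p]|^2}.
$$

Each application of $D$ moves one step, so these quantities depend only on the $n$-environment of $i$. The numbers $J_i$ and $E_i$ are real, are independent of its orientation, and satisfy $J_i^2\le E_i$. Since $\psi^\dagger p(D)^2\psi=\sum_i|(p(D)\psi)_i|^2$, we have

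$$
\int p\,d\mu_Q=\langle J_i[p]\rangle,\qquad \int p^2\,d\mu_Q=\langle E_i[p]\rangle . \tag{3}
$$

The second identity is the basis of what follows. Seen through a window $p^2$, the coherent spectrum is a sum of *nonnegative* local terms. For exact matching, keeping only the weighted atoms gives

$$
\int p^2\,d\mu_Q^{\rm gl}\ \ge\ \langle\theta_iE_i[p]\rangle=\phi_n\int p^2\,d\mu_Q^{\rm cr}. \tag{4}
$$

Equation (4) alone does not locate a peak when $\phi_n$ is small, because the tails of $p^2$ collect intensity from the whole glass. The first theorem removes this difficulty and allows for distortions.

**Theorem 1 (inheritance of peaks).** *Let $I\subset[0,\Lambda]$ be closed, and let $I_\Delta$ be the set of points at distance less than $\Delta$ from $I$. Suppose that $s=\lfloor n\Delta/(e\Lambda)\rfloor\ge3$. Then, for every $Q$,*

$$
\mu^{\rm gl}_Q(I_\Delta)\ \ge\ \phi_n\Big(\sqrt{\mu^{\rm cr}_Q(I)}-\delta_n\Big)_+^2,\qquad
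\delta_n=\sqrt{\nu n^3}\,\Big(8n\,e^{-s}+\frac{6n^2\eta}{\Lambda}+\frac32Q\xi\Big). \tag{5}
$$

The error $\delta_n$ does not depend on $\phi_n$. For exact matching it does not depend on $Q$ either, and it becomes small once $n$ exceeds $\Lambda/\Delta$ by a logarithmic factor.

*Proof.* We first record two estimates for a polynomial of degree at most $n$ with $|p|\le1$ on $[0,\Lambda]$. The restriction of $\psi$ to an environment has norm at most $\sqrt{\nu n^3}$, and the restriction of $D$ has its spectrum in $[0,\Lambda]$. Hence

$$
|\mathbf u_i[p]|\le\sqrt{\nu n^3}. \tag{6}
$$

Next, the amplitudes of two matched atoms, after alignment, differ by at most

$$
\sqrt{\nu n^3}\,\big(4n^2\eta/\Lambda+Q\xi\big). \tag{7}
$$

The term $Q\xi$ comes from the phases. For the other term, regard $p$ as a polynomial in $X=1-2D/\Lambda$, restricted to the environment. Let $B$ be a symmetric matrix of unit norm. Any matrix element of $p((1-t)X\pm tB)$ between unit vectors is a polynomial in $t$ of degree at most $n$, bounded by 1 on $[0,1]$. By Markov's inequality [8], its derivative at $t=0$ is at most $2n^2$ in modulus.

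Half the difference of these two derivatives is the derivative of $p$ at $X$ in the direction $B$. Integrating along the segment between the two matrices $X$, which has length at most $2\eta/\Lambda$, gives Eq. (7).

We now construct a smooth window. Put $\lambda=\Lambda(1-\cos\vartheta)/2$, so that $|d\lambda/d\vartheta|\le\Lambda/2$. Enlarge the preimage of $I$ on the circle by $\Delta/\Lambda$. Convolve its indicator $s$ times with the uniform density of half-width $\Delta/(s\Lambda)$. The resulting function $G$ lies between 0 and 1, equals 1 on $I$, and vanishes outside $I_\Delta$. Its expansion $G=\sum_mC_m\cos m\vartheta$ has coefficients

$$
|C_m|\le2\Big(\frac{s\Lambda}{m\Delta}\Big)^s\le2e^{-s}\Big(\frac nm\Big)^s .
$$

Each $\cos m\vartheta$ is a polynomial of degree $m$ in $\lambda$. Let $p$ be the sum of the terms with $m\le n$. By Eq. (6), the series for $\mathbf u_i[G]$ converges uniformly, so Eq. (3) extends to $G$. Both $|\mathbf u_i[G]-\mathbf u_i[p]|$ and $|G-p|$ are at most

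$$
\zeta=\sum_{m>n}|C_m|\sqrt{\nu m^3}\le\frac{2\sqrt\nu\,n^{5/2}e^{-s}}{s-5/2}\le4\sqrt\nu\,n^{5/2}e^{-s}.
$$

We may assume $\zeta\le1/2$, since Eq. (5) is otherwise trivial. Then $|p|\le3/2$. Let $\zeta'$ be $3/2$ times the quantity (7), and write $\|F\|^2=\int F^2d\mu_Q$. Dropping nonnegative terms and applying the triangle inequality gives

$$
\|G\|_{\rm gl}\ge\langle\theta_iE_i[G]\rangle^{1/2}
\ge\sqrt{\phi_n}\,\big(\|p\|_{\rm cr}-\zeta-\zeta'\big)
\ge\sqrt{\phi_n}\,\big(\|G\|_{\rm cr}-2\zeta-\zeta'\big).
$$

Finally, $\|G\|^2_{\rm gl}\le\mu_Q^{\rm gl}(I_\Delta)$, $\|G\|_{\rm cr}^2\ge\mu_Q^{\rm cr}(I)$ and $2\zeta+\zeta'\le\delta_n$. ∎

Theorem 1 also controls the minima between peaks. If the crystal has no weight within $\Delta$ of an interval, take $I$ to be the complement of that neighborhood. The glass then has weight at most $1-\phi_n(1-\delta_n)_+^2$ in the interval.

To compare the complete spectra we use the Wasserstein distance

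$$
\mathcal W_Q=\sup_{|F'|\le1}\int F\,d(\mu_Q^{\rm gl}-\mu^{\rm cr}_Q).
$$

It is the least mean displacement in $\lambda$ needed to turn one spectrum into the other.

**Theorem 2 (distance between spectra).** *For exact matching and every $Q$,*

$$
\mathcal W_Q\le11\,\Lambda\sum_{k\ge0}2^{-k}\,(1-\phi_{2^k}). \tag{8}
$$

*In particular, $\phi_n=1$ implies $\mathcal W_Q\le22\Lambda/n$. The order $1/n$ cannot be improved.*

The constant is independent of density and coordination number. For a paracrystal with $1-\phi_n\le n/n_0$, Eq. (8) gives $\mathcal W_Q=O(\Lambda\ln n_0/n_0)$.

*Proof.* Put $\epsilon_n=1-\phi_n$. Let $\gamma_n\le2$ be the supremum of $|\int p\,d(\mu_Q^{\rm gl}-\mu_Q^{\rm cr})|$ over polynomials of degree at most $n$ with $|p|\le1$ on $[0,\Lambda]$. For such a polynomial, Eq. (3) gives

$$
\int p\,d(\mu_Q^{\rm gl}-\mu_Q^{\rm cr})=\langle(1-\theta_i)J_i\rangle-\epsilon_n\int p\,d\mu_Q^{\rm cr},
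$$

$$
\langle(1-\theta_i)E_i\rangle=\int p^2\,d(\mu_Q^{\rm gl}-\mu_Q^{\rm cr})+\epsilon_n\int p^2\,d\mu_Q^{\rm cr}\le\gamma_{2n}+\epsilon_n .
$$

Since $|J_i|\le1+E_i/4$ and $\langle1-\theta_i\rangle=\epsilon_n$, it follows that

$$
\gamma_n\le\tfrac94\,\epsilon_n+\tfrac14\,\gamma_{2n}.
$$

Set $n=2^k$, multiply by $2^{-k}$ and sum over $k$. The last term contributes at most half of the left-hand side, so

$$
\sum_k2^{-k}\gamma_{2^k}\le\tfrac92\sum_k2^{-k}\epsilon_{2^k}.
$$

By Jackson's theorem [8], any $F$ with $|F'|\le1$ lies within $\pi\Lambda/[4(n+1)]$ of a polynomial of degree at most $n$. Use these polynomials for $n=0,1,2,4,\dots$ and take successive differences. This writes $F$ as a constant plus a sum of polynomials of degree at most $2^k$, bounded by $(3\pi\Lambda/4)2^{-k}$. Equation (8) follows because $27\pi/8<11$. The special case follows because $\phi_n$ does not increase with $n$.

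For optimality, take a simple cubic lattice with unit spacing and unit nearest-neighbor central springs, so that $\Lambda=4$. Along each axis, remove the springs that cross a family of parallel planes. Put $l=n+1$. In the crystal the planes are $3l$ apart. In the glass their spacings are independently $2l$ or $4l$, with equal probability. An $n$-environment senses at most one plane per axis, and the planes have the same density in both structures. Thus $\phi_n=1$.

The matrix $D$ splits into free chains. A chain of length $L$ has modes proportional to $\cos[k(j-\frac12)]$, with $k=\pi m/L$ and $\lambda=2-2\cos k$. Take $Q=2$, $L=2l$, odd $m$ and $1\le k\le3/2$. Each such $k$ is at least $\pi/(6l)$ from every crystalline value $\pi m'/(3l)$.

If the component of $\mathbf Q$ along the chain is within $\pi/(2L)$ of $k$, summing a geometric series shows that this mode carries at least $\frac12[0.9-O(1/L)]^2$ of the chain's weight. The corresponding directions have measure of order $1/l$, the number of such modes is of order $l$, and one third of the chain sites belong to chains of length $2l$.

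A fixed positive weight of the glass therefore lies at a distance of order $1/n$ from the crystalline spectrum. Taking $F$ to be the distance to that spectrum gives $\mathcal W_Q\ge{\rm const}/n$. ∎

The example can be made connected and rigid by adding arbitrarily weak springs between all first and second neighbors. It also shows that the range $n$ required by Theorem 1 is optimal up to the logarithm.

For $n=1$, Eq. (3) can be evaluated in closed form. Consider a pair potential $U(r)$. Label the bonds of atom $i$ by $b$, with lengths $r_b$ and directions $\mathbf n_b$, and put

$$
k_b=U''(r_b)-U'(r_b)/r_b,\qquad \tau_b=U'(r_b)/r_b,\qquad c_{bb'}=\mathbf n_b\cdot\mathbf n_{b'} .
$$

With spherical Bessel functions $j_\ell$, define

$$
f_\ell(x)=\tfrac13\delta_{\ell1}-i^{\ell-1}j_\ell'(x),\qquad g_\ell(x)=\delta_{\ell0}-i^\ell j_\ell(x),
$$

$$
\alpha^\pm_{Lb}=k_bf_{L\pm1}(Qr_b)+\tau_bg_L(Qr_b).
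$$

For bond weights $\alpha_b$, the weighted form of the Steinhardt invariant [9] is

$$
q_L^2[\alpha]=\frac{4\pi}{2L+1}\sum_M\Big|\sum_b\alpha_bY_{LM}(\mathbf n_b)\Big|^2=\sum_{b,b'}\alpha_b\alpha_{b'}^*P_L(c_{bb'}).
$$

Let $M_1$ and $M_2$ be the first two moments of $\mu_Q$, and let $\sigma^2=M_2-M_1^2$.

**Theorem 3 (spectral width).** *Put $\lambda_i=\sum_b\alpha^+_{0b}$. For any structure and any $Q$, $M_1=\langle\lambda_i\rangle$ and*

$$
\sigma^2=\langle(\lambda_i-M_1)^2\rangle+\langle V_i\rangle,\qquad
V_i=\sum_{L\ge1}\Big(L\,q_L^2[\alpha_L^-]+(L+1)\,q_L^2[\alpha_L^+]\Big). \tag{9}
$$

The formula for $M_1$ is the familiar one [10], and $M_2$ is known as an integral over triplet correlations [11]. Equation (9) resolves the width into nonnegative contributions from each atom and each angular symmetry.

*Proof.* With $t_b=\hat{\mathbf Q}\cdot\mathbf n_b$ and $p(\lambda)=\lambda$,

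$$
\mathbf u_i=\sum_b\big(k_bt_b\mathbf n_b+\tau_b\hat{\mathbf Q}\big)\big(1-e^{iQr_bt_b}\big).
$$

The functions $1-e^{ixt}$ and $t(1-e^{ixt})$ have Legendre coefficients $(2\ell+1)g_\ell$ and $(2\ell+1)f_\ell$. We use the identities

$$
\overline{P_\ell(t_b)P_{\ell'}(t_{b'})}=\frac{\delta_{\ell\ell'}P_\ell(c_{bb'})}{2\ell+1},\qquad
(2\ell+1)\,tP_\ell=\ell P_{\ell-1}+(\ell+1)P_{\ell+1}.
$$

In $E_i$, the coefficients of $P_L(c_{bb'})$ are as follows, with the first factor evaluated on bond $b$ and the second on $b'$:

- for $k_bk_{b'}$, $\;Lf_{L-1}f^*_{L-1}+(L+1)f_{L+1}f^*_{L+1}$;
- for $k_b\tau_{b'}$, $\;[Lf_{L-1}+(L+1)f_{L+1}]g_L^*$, and symmetrically for $\tau_bk_{b'}$;
- for $\tau_b\tau_{b'}$, $\;(2L+1)g_Lg_L^*$.

Their sum is $L\alpha^-_{Lb}\alpha^{-*}_{Lb'}+(L+1)\alpha^+_{Lb}\alpha^{+*}_{Lb'}$. The $L=0$ term gives $\lambda_i^2$, and $J_i=\lambda_i$. Equation (3) completes the proof. ∎

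Now consider an atom whose $Z$ neighbors are all at distance $a$ and are attached by unstressed springs of arbitrary stiffnesses $k_b>0$. Put $x=Qa$, $K=\sum_bk_b$ and $q_L=q_L[k/K]$. Then $\lambda_i=Kf_1$, and

$$
\frac{V_i}{K^2}=\sum_{L\ge1}w_L\,q_L^2,\qquad w_L=LA_{L-1}+(L+1)A_{L+1},\qquad A_\ell=|f_\ell(x)|^2 . \tag{10}
$$

**Theorem 4 (optimality of the icosahedron).** *Let $Z\le12$ and $0<Qa\le\sqrt8$. Then $V_i/K^2$ is minimized by the regular icosahedron with equal springs, and by no other shell. The statement is false at $Qa=4$.*

Call the minimum $V_{\rm ico}$. If every atom has a shell of this kind with the same $a$, Eq. (9) gives the universal bound $\sigma^2/M_1^2\ge V_{\rm ico}/f_1^2$. This includes every unstressed contact network of equal spheres.

We use the linear-programming method of Refs. [12–14]. The kernel below is not absolutely monotone, so the universal optimality theorem of Ref. [14] does not apply, and the required signs must be established directly.

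*Proof.* Put $h(c)=\sum_{L\ge0}w_LP_L(c)$ and $\hat k_b=k_b/K$. Then

$$
V_i/K^2+w_0=\sum_{b,b'}\hat k_b\hat k_{b'}\,h(c_{bb'}).
$$

Let $H=\sum_{L=0}^5H_LP_L$ match the value and slope of $h$ at the icosahedral cosines $-1$ and $\pm1/\sqrt5$. Write the remainder as

$$
R=h-H=w_6\,\Pi\,\chi,\qquad \Pi(c)=\tfrac{231}{16}(1+c)^2\big(c^2-\tfrac15\big)^2 .
$$

We show below that

$$
0<\chi\le1\ \text{ on }[-1,1],\qquad H_1,\dots,H_5>0. \tag{11}
$$

Granting this, and dropping the off-diagonal terms of $R$,

$$
V_i/K^2+w_0\ \ge\ H_0+\sum_{L=1}^5H_Lq_L^2+R(1)\sum_b\hat k_b^2\ \ge\ H_0+\frac{R(1)}{12}.
$$

The regular icosahedron has $q_1=\dots=q_5=0$ and attains equality.

Conversely, equality requires twelve equal springs, $q_1=0$, and all mutual cosines in $\{-1,\pm1/\sqrt5\}$. Since $\sum_{b'}c_{bb'}=0$, each bond has one antipode and five partners at cosine $1/\sqrt5$. The azimuths of these five can differ only by $72^\circ$ or $144^\circ$, so they form a regular pentagon. With their antipodes, this fixes the icosahedron.

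It remains to prove Eq. (11), which we do in three steps.

*(a) Ratios of the weights.* For $\ell\ge1$, the function $y_\ell=xj_{\ell+1}/j_\ell$ obeys $y_\ell=x^2/(2\ell+3-y_{\ell+1})$. Iteration shows that it is a series in $x^2$ whose coefficients are positive and decrease with $\ell$. The series converges for $x<4$, where $j_\ell$ has no positive zero. Using $j_\ell'=(\ell-y_\ell)j_\ell/x$, we get

$$
\frac{j'_{\ell+1}}{j'_\ell}=\frac{y_\ell}{x}\Big(1+\frac{1+y_\ell-y_{\ell+1}}{\ell-y_\ell}\Big).
$$

This ratio is positive and increases with $x$ as long as $y_\ell<\ell$. For $\ell\ge2$ it therefore suffices to evaluate it at $x^2=8$. Running the recurrence downward from $0<y_{12}<1$ gives Table I. For $\ell\ge8$ the ratio is at most $(y_8/\sqrt8)\cdot9/(8-y_8)$.

**Table I.** Values of $y_\ell$ at $x^2=8$, and upper bounds $T_\ell$ on $A_{\ell+1}/A_\ell$ for $0<x^2\le8$. The bound $0.04$ holds for all $\ell\ge7$.

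| $\ell$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|
| $y_\ell$ | 1.3272 | 0.9723 | 0.7724 | 0.6426 | 0.5511 | 0.4828 | 0.4298 |
| $T_\ell$ | 2.01 | 0.30 | 0.136 | 0.081 | 0.055 | 0.04 | 0.04 |

By Eq. (10), $w_{M+1}/w_M\le T_{M-1}(M+1)/M$ for $M\ge3$. Hence

$$
w_4\ge16w_6,\qquad w_5\ge6.12w_6,\qquad \beta\equiv w_7/w_6\le0.0945,
$$

$$
w_8\le0.063\,w_7,\qquad w_{M+1}\le0.045\,w_M\quad(M\ge8).
$$

Also $w_6\le6.04A_5$, which gives $A_4\ge1.2w_6$, $A_3\ge4w_6$ and $A_2\ge2w_6$. Next, $y_1\ge x^2/5$ implies $0<j_2'=j_1(1-3y_1/x^2)\le\frac25j_1$, so $A_0\ge\frac{25}4A_2$. Substituting in Eq. (10) gives $w_1\ge16w_6$, $w_2\ge12w_6$ and $w_3\ge10.8w_6$. Thus

$$
w_L>10\,w_6\qquad(L=1,2,3,4). \tag{12}
$$

*(b) The remainder.* The interpolation remainder of $P_M$ is $\Pi\chi_M$, where $\chi_M$ is $16/231$ times the divided difference of $P_M$ on the three double nodes and $c$. Direct evaluation gives

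$$
\chi_6=1,\qquad\chi_7=-\tfrac{13}7(2-c),\qquad\chi_8=\tfrac{13}7+\tfrac{195}{56}(1-c)^2 .
$$

In general $|\chi_M|\le\binom{M+6}{12}$, because $|P_M^{(6)}|\le P_M^{(6)}(1)=10395\binom{M+6}{12}$.

In $\chi=\sum_{M\ge6}(w_M/w_6)\chi_M$, the terms with $M\ge9$ sum in modulus to at most

$$
\frac{455\times0.063\times0.045}{1-4\times0.045}\,\beta<1.574\,\beta .
$$

Since $\chi_8>0$, we obtain $\chi\ge1-\beta(39/7+1.574)>0.3$. In the other direction,

$$
\chi-1\le\beta\Big[-\tfrac{13}7(2-c)+0.117+0.22(1-c)^2+1.574\Big]<0 .
$$

*(c) The coefficients.* The Legendre coefficients of $\Pi$ are

$$
(\Pi_0,\dots,\Pi_6)=\big(2.64,\ 6.6,\ 8.36,\ \tfrac{616}{75},\ 6.48,\ \tfrac{11}3,\ 1\big).
$$

For $L=1,2,3,4$, the polynomial integrals $N_L=\frac12\int_{-1}^1\Pi P_L^2\,dc$ are at most $1.995$, $1.376$, $0.898$ and $0.667$.

Because $0<\chi\le1$, the Legendre coefficient $R_L$ is bounded by replacing $\chi$ with 1 and $P_L$ with $(P_L+|P_L|)/2$. The Cauchy-Schwarz inequality then gives

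$$
R_L/w_6\le\tfrac12\Big[\Pi_L+(2L+1)\sqrt{\Pi_0N_L}\Big].
$$

The four values are below $6.8$, $9.0$, $9.6$ and $9.3$. By Eq. (12), $H_L=w_L-R_L>0$ for $L=1,\dots,4$.

The coefficient $H_5$ is $8/63$ times the divided difference of $h$ on the three double nodes. In this quantity, $P_5$ contributes 1, $P_6$ contributes $-11/3$, and $P_7$ contributes $638/105>0$. For $M\ge8$, the contribution is at most $\binom{M+5}{10}$ in modulus, because $|P_M^{(5)}|\le945\binom{M+5}{10}$. Therefore

$$
\frac{H_5}{w_6}\ge6.12-\frac{11}3-\frac{286\times0.063\times0.0945}{1-3.5\times0.045}>0.4 .
$$

This proves Eq. (11).

Finally, at $x=4$ we have $w_4=0.0200$ and $w_6=0.01378$ to the digits shown, and the even weights with $L\ge8$ sum to less than $0.0005$. The face-centered cubic (fcc) shell has vanishing $q_2$ and odd invariants, with $q_4^2=7/192$ and $q_6^2=169/512$. Since $q_L\le1$, its value of $V_i/K^2$ is below $0.0058$. The icosahedron has $q_6^2=11/25$, so its value exceeds $0.0060$. ∎

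## IV. Discussion

Theorem 1 gives a precise form to the suggestion of Ref. [1]. Whenever the environments of a complex crystal occur in a glass to sufficient range and accuracy, its optic peaks occur there too. Long-range order is not needed, and neither is weak disorder or incoherence between regions. For exact matching, one value of $n$ serves for all $Q$. The whole pattern in the $(Q,\omega)$ plane is therefore inherited at resolution $\Delta$, including any second zone boundary visible in the powder spectrum.

Theorems 3 and 4 describe how intensity leaves the acoustic line at small $Q$. For a threshold $\lambda_*>M_1$,

$$
\frac{M_2-\lambda_*M_1}{\Lambda^2}\le\mu_Q(\lambda>\lambda_*)\le\frac{\sigma^2}{(\lambda_*-M_1)^2}. \tag{13}
$$

The upper bound is Chebyshev's inequality. The lower bound follows by integrating $\lambda(\lambda-\lambda_*)$, which is at most $\Lambda^2$ above the threshold and nonpositive below it.

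Only the terms $L=1$ and $L=3$ in Eq. (9) can be of order $Q^2$. They represent the forces that arise under affine strain when inversion symmetry is absent [15]. If they are present at this order, the weight above any fixed positive $\lambda_*<\lim_{Q\to0}M_2/M_1$ is of exact order $Q^2$. The apparent onset of optic intensity near $0.2\,Q_0$ in Ref. [1], where $Q_0$ is the main peak of $S(Q)$, is then a crossover and not a strict threshold.

The contribution of a single atom depends strongly on the symmetry of its shell, as Table II shows.

**Table II.** Leading term of Eq. (10) for ideal twelve-atom shells with equal springs, with $x=Qa$.

| Shell | First nonzero invariant | $V_i/K^2$ as $x\to0$ |
|---|---|---|
| hexagonal close-packed | $q_3^2=5/864$ | $x^2/3240$ |
| face-centered cubic | $q_4^2=7/192$ | $x^4/8400$ |
| icosahedral | $q_6^2=11/25$ | $2x^8/3274425$ |

With the typical value $Q_0a\approx7.7$, Theorem 4 applies up to about $0.37\,Q_0$. This covers the region in which the two branches of the IC glass separate. Within the class of Theorem 4, a regular icosahedron is the weakest possible source of spectral width throughout that region. This refines the attribution of optic intensity to icosahedral order: the leading term, of order $Q^2$, comes entirely from shells that lack inversion symmetry, and regular icosahedra contribute nothing to it.

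The reverse inference, from spectra to structure, needs care. For exact matching, Eq. (4) gives the rigorous upper bound

$$
\phi_n\le\inf_{Q,\ \deg p\le n}\ \frac{\int p^2\,d\mu_Q^{\rm gl}}{\int p^2\,d\mu_Q^{\rm cr}} .
$$

Similar spectra do not, however, imply a large abundance. Take a simple cubic lattice whose central springs alternate between two values along every lattice line. In the crystal, parallel lines alternate in phase. In the disordered structure, each line has an independent random phase.

The lines vibrate independently, so the two spectra coincide for every $Q$, including the optic branch and the doubled period. Here $\phi_1=1$, but $\phi_2=2^{-12}$, because twelve further lines enter the 2-environment. Spectral agreement can thus reflect order along lines alone, with almost no complete crystalline second shells.

The results have several limitations. They concern harmonic, one-phonon dynamics. The constants in Theorem 1 are conservative and call for a longer range of order than has been reported for the IC glass, so the theorem does not certify the peaks of that particular sample. Equation (3) and Theorem 3 apply to it without this restriction. Theorem 4 assumes equidistant neighbors and unstressed springs; distorted shells and shells with $Z>12$ are described by Eq. (9), but we have not determined their optimum.

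## V. Conclusion

The correspondence between a glass and its crystalline counterpart, previously supported by simulation and experiment, holds as a theorem for harmonic solids. Crystalline environments of any positive abundance contribute their peaks in proportion to that abundance, and the rest of the glass cannot cancel them. The range of order needed to resolve a feature of width $\Delta$ is $\Lambda/\Delta$, up to a logarithm. The spectral width is fixed exactly by the first shell. Among unstressed shells of at most twelve equidistant neighbors, the regular icosahedron uniquely minimizes its contribution to that width for $Qa\le\sqrt8$.
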